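\documentclass[aps,letterpaper,prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\PT}{{\rm PT}}
\begin{document}
\title{Locality and the uniqueness of the mapping of gravity into gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Kawai-Lewellen-Tye relations link a gravitational effective action to a
pair of gauge theory effective actions. They can be generalized by taking as
kernel the inverse amplitude matrix of any local bi-adjoint scalar theory of
minimal rank. It is shown, for any number of legs and to all orders in the
derivative expansion, that every such kernel imposes exactly the open string
monodromy relations on the two gauge theories, with one slope for each. No
world-sheet, supersymmetry or positivity is assumed of the kernel. As a
consequence every generalized mapping is the field theory double copy composed
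with an invertible transformation of local gauge theories, and the set of
gravitational theories reached is independent of the kernel. The most general
4-point kernel is also determined. This proves conjectures of Chen, Elvang and
Herderschee which had been tested to finite order with at most six legs.
\end{abstract}
\maketitle

\section{Introduction}
String theory has uncovered relations between field theories which cannot be
read off from their Lagrangians. Once such a relation is known, one may ask how
much of its form is due to the string and how much is forced by field theory.

The relations of Kawai, Lewellen and Tye~\cite{KLT} write closed string tree
amplitudes as bilinears in open string ones, with a kernel built from sines.
Bjerrum-Bohr~\cite{BB1} imposed them on generic effective actions. From the 3-
and 4-point amplitudes he obtained a mapping of the $R^2$ and $R^3$ operators of
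gravity into the $F^3$ and $F^4$ operators of Yang-Mills theory, with more
solutions than the known strings. He also proposed to relax the mapping by
replacing the sine with an arbitrary series~\cite{BB1,BB2}.

Much has been learned since. The string kernel requires the gauge theory
amplitudes to obey the monodromy relations~\cite{Mono}. The field theory kernel
requires their limit, the Kleiss-Kuijf and Bern-Carrasco-Johansson (BCJ)
relations~\cite{BCJ}, which admit $F^3$ but not $F^4$ by itself~\cite{BD}. Both
kernels are inverses of bi-adjoint scalar amplitudes~\cite{CHY,Mizera}. Chi,
Elvang, Herderschee, Jones and Paranjape~\cite{Chi} therefore defined a general
kernel by a local bi-adjoint theory whose $n$-point amplitude matrix has the
minimal rank $(n-3)!$. In their examples no spurious poles and no new
gravitational operators appeared, and they asked whether the field theory kernel
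already yields every double copy. See also~\cite{Seeds}.

The closest earlier work is that of Chen, Elvang and Herderschee. Imposing the
BCJ-relations on one ordering of the scalar theory, they found the monodromy
relations on the other, through 36 derivatives at four points and through lower
orders at five and six points~\cite{CEH1}. For general kernels they found the
4-point monodromy relations through 10 derivatives, and they conjectured a
closed form of the 4-point kernel and a ``hybrid decomposition'' at all
multiplicities~\cite{CEH2}. All-order results for the 4-point amplitude have
recently been derived from other hypotheses, namely 5-point
splitting~\cite{BEF,WZ} and maximal supersymmetry at six
points~\cite{Sung1,SUSY}. The latter also gives the 4-point monodromy
relation~\cite{SUSY}. The completion of supersymmetric amplitudes to all
multiplicities is the subject of~\cite{Sung2}.

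In this letter general kernels will be treated at all multiplicities and all
orders. It will be shown that locality and minimal rank force the monodromy
relations on both orderings, that the mapping never has spurious poles, and that
all kernels produce the same gravitational theories. Both conjectures
of~\cite{CEH2} will follow. The main new step is an induction which reduces the
$n$-point monodromy relation to the 4-point one by \emph{adding} legs.

The letter is organized in the following way. The effective theories are defined
first. An identity between residues of amplitudes at special kinematics is
derived next, and it is used to obtain the monodromy relations. The consequences
for the mapping of operators come last.

All amplitudes are massless tree amplitudes. The dimension is left unspecified,
so the invariants $s_{ab}=(k_a+k_b)^2$ are constrained only by
$\sum_b s_{ab}=0$. Derivative expansions are formal power series with complex
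coefficients, and linear algebra is done over the field of their quotients.

\section{Effective theories for the kernel and for Yang-Mills}
A channel is a division of the legs into a set $I$ and its complement $\bar I$,
each with at least two legs. Its invariant is
$s_I=\sum_{a<b\in I}s_{ab}=s_{\bar I}$, and $\Res_I$ denotes the residue at
$s_I=0$. Following~\cite{Chi}, a \emph{kernel} will mean a family of matrices
$m_n[\sigma|\tau]$, $n\ge3$, indexed by two cyclic orderings, with these
properties.

(i) It is covariant under relabelling, and $m_3[123|123]=-m_3[123|132]=1$.

(ii) Each entry is a power series divided by the product of the $s_I$ for which
$I$ is consecutive in both orderings, and
\begin{equation}\label{fact}
\Res_I m[\sigma|\tau]=m[\sigma_IP|\tau_IP]\;m[P\sigma_{\bar I}|P\tau_{\bar I}],
\end{equation}
where $P$ is the exchanged leg.

(iii) The rank of $m_n$ is $(n-3)!$ for every $n$.

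Condition (ii) says that $m_n$ is a sum of Feynman trees. Indeed, if the trees
made from lower vertices are subtracted, the remainder has no poles and defines
the $n$-point vertex. In particular no term has poles in two overlapping
channels. A homogeneous $n$-point function of degree $w-(n-3)$ in the $s_{ab}$
will be said to have \emph{weight} $w$. Weights add in eq.~(\ref{fact}). A
kernel contains only weights $w\ge0$, and its weight zero part $m^0$ is that of
the cubic bi-adjoint scalar theory.

Three known facts will be used.

(a) The block of $m^0_n$ with rows $(1,\ldots,n-1,n)$ and columns
$(1,\ldots,n,n-1)$, where the dots run over the orderings of $2,\ldots,n-2$, is
invertible. Put $z_{ab}=z_a-z_b$ and
$\PT(\tau)=1/(z_{\tau_1\tau_2}\cdots z_{\tau_n\tau_1})$. If
$\sum_\tau c_\tau\PT(\tau)$ vanishes on the solutions of the scattering
equations $\sum_{b\ne a}s_{ab}/z_{ab}=0$, then
$\sum_\tau c_\tau m^0[\sigma|\tau]=0$~\cite{CHY}.

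(b) For a leg $x$ and an ordering $\sigma$ of the other legs, let
$X_l=s_{x\sigma_1}+\ldots+s_{x\sigma_l}$. The monodromy relations with slope
$\alpha$ are
\begin{equation}\label{mono}\begin{split}
\sum_{l=1}^{n-1}\cos(\pi\alpha X_l)\,
A[\sigma_1\ldots\sigma_l\,x\,\sigma_{l+1}\ldots\sigma_{n-1}]&=0,\\
\sum_{l=1}^{n-1}\frac{\sin(\pi\alpha X_l)}{\pi\alpha}\,
A[\sigma_1\ldots\sigma_l\,x\,\sigma_{l+1}\ldots\sigma_{n-1}]&=0 .
\end{split}\end{equation}
Imposed for all $x$ and $\sigma$, they define a space $W_n(\alpha)$ of dimension
$(n-3)!$. This includes $\alpha=0$, where they generate the Kleiss-Kuijf and
BCJ-relations~\cite{Mono,MDC}.

(c) The expanded disk integrals of the $\PT(\tau)$, with Koba-Nielsen factor
$\prod|z_{ab}|^{\alpha s_{ab}}$, form a kernel $Z_\alpha$ with $Z_0=m^0$. Its
columns span $W_n(\alpha)$ and its rows span $W_n(0)$~\cite{Z}. At four points
\begin{equation}\label{Z4}
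Z_\alpha[1234|1243]=-\frac{V_\alpha(s_{12},s_{14})}{s_{12}},\qquad
V_\alpha(u,v)=\frac{\Gamma(1+\alpha u)\Gamma(1+\alpha v)}
{\Gamma(1+\alpha u+\alpha v)} .
\end{equation}

The left and right gauge theories may contain any local single-trace operators
and any massless adjoint matter. Their color ordered amplitudes have simple
poles in consecutive channels only, and factorize there with a sum over states.
They are collected in a row vector $A^L_n$ and a column vector $A^R_n$. The
theories are \emph{admissible} for $m$ if $A^L_n$ lies in the row space and
$A^R_n$ in the column space of $m_n$, for all $n$. The gravity amplitude is then
\begin{equation}\label{KLT}
M_n=A^L_n\,m_n^{-1}A^R_n ,
\end{equation}
where $m_n^{-1}$ is the inverse of any invertible block of size $(n-3)!$. The
choice of block is immaterial, since for $A^L=\ell\,m$ and $A^R=m\,\ell'$ the
result is $\ell\,m\,\ell'$.

\section{Scattering amplitudes at special kinematics}
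In~\cite{CEH1} constraints were found by taking limits of 6-point BCJ-relations
in which only residues survive. A version of this idea for any multiplicity is
needed here.

By (a) and (c), a vector $A\in W_n(0)$ defines a linear function $A[F]$ on the
span of the Parke-Taylor factors, with $A[\PT(\tau)]=A[\tau]$. Elements of this
span are conveniently built with
\begin{equation}
[a]_{cd}=\frac{z_{cd}}{z_{ca}z_{ad}}=\frac1{z_{ca}}-\frac1{z_{da}}=-[a]_{dc}.
\end{equation}
By telescoping, $\PT(\tau)[a]_{cd}$ is the sum of the Parke-Taylor factors in
which a new leg $a$ is inserted on the arc of $\tau$ from $c$ to $d$.

The vectors $A$ met below are sums of terms with simple poles in non-overlapping
consecutive channels. Their residues are sums of products
$A'[\tau_IP]A''[P\tau_{\bar I}]$ of vectors which again lie in $W(0)$. There is
then a simple rule for the residues of $A[F]$. Let the points of $I$ approach a
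point $z_P$ at a common rate. The singularity of $\PT(\tau)$ has the maximal
order $|I|-1$ exactly when $I$ is consecutive in $\tau$. Its coefficient is then
$\PT(\tau_IP)\otimes\PT(P\tau_{\bar I})$, with $P$ sent to infinity in the first
factor. Hence $\Res_IA[F]$ is obtained by applying $A'\otimes A''$ to the
coefficient of the maximal singularity of $F$. If $F$ has no such singularity,
$A[F]$ has no pole in $s_I$.

Let $T$ be a set of at least four legs, among them $i$, $j$ and $k$, and let $f$
be in the span of their Parke-Taylor factors. Add two legs $a$ and $y$, and put
\begin{equation}
F_b=f\,[y]_{bj}[a]_{iy},\qquad G_b=f\,[a]_{bj}[y]_{aj}.
\end{equation}
In the rest of this section $b$ runs over $T\setminus\{i,j\}$, while $F_i$ is
given by the same formula. One has
\begin{equation}\label{bcj}
s_{iay}A[F_i]+\sum_b\big(s_{yb}A[F_b]+s_{ab}A[G_b]\big)=0 .
\end{equation}
To see this, choose $z_i=0$ and $z_j=\infty$. Then $F_b=F_i\,z_y/z_{yb}$ and
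$G_b=F_i\,z_a/z_{ab}$. The combination in eq.~(\ref{bcj}) is therefore $F_i$
times $z_a\sum_cs_{ac}/z_{ac}+z_y\sum_cs_{yc}/z_{yc}$, and (a) applies.

Consider now the locus $s_{ab}=s_{yb}=s_{iay}=0$. Its points are the sums
\begin{equation}\label{locus}
s=s^T+s^Q,\qquad Q=\{i,a,y,j\},
\end{equation}
where $s^T$ and $s^Q$ are arbitrary momentum conserving kinematics for $T$ and
$Q$, extended by zero. Thus $s_I=s^T_{I\cap T}+s^Q_{I\cap Q}$. This vanishes
identically only if $I$ induces a channel neither of $T$ nor of $Q$. Taking
$|I\cap T|\le1$, one finds that the vanishing channels are
\begin{equation}
\{a,b\},\qquad\{y,b\},\qquad\{i,a,y\},\qquad\{j,a,y\}.
\end{equation}

The locus is approached in two steps. First all $s_{ab}$ and $s_{yb}$ are sent
to zero, which leaves $s_{iay}=-s_{jay}$ free. Among these two-particle
channels, $A[F_i]$ has no pole, $A[F_b]$ can have one only in $s_{yb}$, and
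$A[G_b]$ only in $s_{ab}$. So the sum in eq.~(\ref{bcj}) becomes a sum of
residues. Next $s_{iay}$ is sent to zero. The two three-particle channels
overlap each other and all the $\{a,b\}$ and $\{y,b\}$, so every term has a
finite limit. The result, valid on (\ref{locus}), is
\begin{equation}\label{res}
\Res_{iay}A[F_i]-\Res_{jay}A[F_i]
+\sum_b\big(\Res_{yb}A[F_b]+\Res_{ab}A[G_b]\big)=0 .
\end{equation}
The maximal singularities which will be needed follow from
$F_i=fz_{ij}/(z_{ia}z_{ay}z_{yj})$ and from the definition of $F_k$:
\begin{equation}\label{limits}\begin{split}
F_i\ \text{at}\ \{i,a,y\}:&\quad \PT(iayP)\otimes f,\\
F_i\ \text{at}\ \{j,a,y\}:&\quad \PT(ayjP)\otimes f,\\
F_k\ \text{at}\ \{y,k\}:&\quad \PT(kyP)\otimes f[a]_{ik}.
\end{split}\end{equation}
In the second factors the exchanged leg has been renamed $i$, $j$ and $k$
respectively. In the first two lines the second factor has the kinematics $s^T$.
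In the last line it has the kinematics (\ref{locus}) with $y$ replaced by $k$.

\section{The open string relations from locality}
The following statement will now be derived. \emph{For every kernel there are
numbers $\alpha_R^2$ and $\alpha_L^2$ such that, for all $n$, the column space
of $m_n$ is $W_n(\alpha_R)$ and its row space is $W_n(\alpha_L)$.} The transpose
of a kernel is a kernel, so it is enough to treat the columns.

\subsection{The leading violation}
Let $C[\sigma;x|\tau]$ and $D[\sigma;x|\tau]$ be the two sums in
eq.~(\ref{mono}), evaluated on the column $m[\,\cdot\,|\tau]$. At four points
\begin{equation}
m^0[ixkj|ixkj]=\frac1{s_{xi}}+\frac1{s_{xk}},\qquad
m^0[ikxj|ixkj]=-\frac1{s_{xk}} .
\end{equation}
Hence the weight two part of $C[ikj;x|ixkj]$ is $-\frac12\pi^2\alpha^2s_{xj}$
plus a term independent of $\alpha$. Fix $\alpha^2$ by requiring this part to
vanish at $s_{xi}=s_{xk}=1$.

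Suppose that $C$ and $D$ are not both zero. Let $w$ be the lowest weight which
occurs in either of them at any multiplicity, and let $E$ be the weight $w$ part
of $C$ or of $D$. It will be shown that $E=0$, which is a contradiction. The
family $E$ has three properties.

First, it is covariant, $E_3=0$ by (i), and it depends only on the cyclic order
of $\sigma$. Indeed a cyclic shift of $\sigma$ subtracts a common invariant from
all the $X_l$. By the addition theorems this changes $C$ and $D$ only at weights
above $w$.

Second, $E[\sigma;x|\,\cdot\,]$ lies in $W_n(0)$. To see this, take $(n-3)!$
rows of $m_n$ whose weight zero parts are independent, and append the row $C$ or
$D$. By (iii) all maximal minors of this matrix vanish. Their terms of lowest
degree say that $E$ is a combination of the rows of $m^0_n$.

Third, let a channel be represented by the side $I$ which does not contain $x$.
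The residue of $E$ vanishes unless $I$ is consecutive in both $\sigma$ and
$\tau$, and then
\begin{equation}\label{Efact}
\Res_IE[\sigma;x|\tau]=m^0[\sigma_IP|\tau_IP]\;
E[P\sigma_{\bar I};x|P\tau_{\bar I}] .
\end{equation}
To see this, start $\sigma$ at the first leg of $I$. The terms of
eq.~(\ref{mono}) with $x$ inside $I$ have no pole. In the other terms $X_l$
depends on $I$ only through $s_{xP}$. So eq.~(\ref{fact}) gives $m$ times a lower
point $C$ or $D$, and eq.~(\ref{Efact}) is the weight $w$ part of this.

In particular $E_4$ is a polynomial. The BCJ-relation
$s_{xi}A[ixkj]=s_{xj}A[ikxj]$ and the cyclic symmetry in $\sigma$ then give
\begin{equation}\label{e}
E[ikj;x|ixkj]=s_{xj}\,e(s_{xi},s_{xk}),\qquad e(u,v)=e(v,-u-v),
\end{equation}
where $e$ is a homogeneous polynomial of degree $w-2$, or zero if $w<2$.

\subsection{Two splitting formulas}
Write $\sigma^a$ for the sum of the orderings obtained by inserting $a$ on the
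arc of $\sigma$ from $i$ to $k$. Write $\sigma^{ay}$ for the sum in which both
$a$ and $y$ are inserted on this arc, with $a$ before $y$.

For the first formula, let $\sigma$ order $T$, with $i,k,j$ in this cyclic
order. Apply eq.~(\ref{res}) with $a=x$ to $A=E[\sigma^y;x|\,\cdot\,]$. The
residues at $\{x,b\}$ vanish because $E_3=0$. The residue at $\{j,x,y\}$
vanishes because $y$ is never next to $j$. For $b\ne k$ the residue at $\{y,b\}$
cancels between the orderings $(\ldots yb\ldots)$ and $(\ldots by\ldots)$, since
$m_3$ is antisymmetric. There remain the residue at $\{y,k\}$, which carries the
factor $m_3[ykP|kyP]=-1$, and the residue at $\{i,x,y\}$. With
eqs.~(\ref{limits}), (\ref{Efact}) and (\ref{e}) one finds
\begin{equation}\label{splitA}
E\big[\sigma;x\big|f[x]_{ik}\big]=s_{xj}\,e(s_{xi},s_{xk})\,m^0[\sigma|f].
\end{equation}
This holds whenever $s_{xb}=0$ for all $b\ne i,j,k$. Such a point has the form
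$s^T+s^Q$ with $Q=\{i,x,k,j\}$, and $m^0$ is evaluated at $s^T$.

For the second formula, let $x$ belong to $T$ and let $\sigma$ order
$T\setminus\{x\}$. Apply eq.~(\ref{res}) with $j=x$ to
$A=E[\sigma^{ay};x|\,\cdot\,]$, and put $u=s_{ai}$, $v=s_{ay}$. The leg $a$ is
never next to $k$. So all two-particle residues cancel in pairs or are absent,
except the one at $\{y,k\}$, which is $-E[\sigma^a;x|f[a]_{ik}]$. A single
ordering contributes at $\{i,a,y\}$, with the factor
$m^0[iayP|iayP]=1/u+1/v$. At $\{x,a,y\}$ every ordering with $a$ and $y$
adjacent contributes. Since $s_{xy}=u$, $s_{xP}=v$ and $s_{xa}=-u-v$ there, each
carries the factor $E[ayP;x|ayxP]=-(u+v)e(u,v)$. Hence
\begin{equation}\label{splitB}
E\big[\sigma^a;x\big|f[a]_{ik}\big]=\frac{u+v}{uv}\,E[\sigma;x|f]
+(u+v)\,e(u,v)\,m^0[\sigma^x|f].
\end{equation}
The right hand side is evaluated at $s^T$. The left hand side is evaluated at
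$s^T+s^Q$ with $Q=\{i,a,k,x\}$, that is,
\begin{equation}\label{star}\begin{split}
s_{ai}&=u,\qquad s_{ak}=v,\qquad s_{ax}=-u-v,\\
s_{xi}&=s^T_{xi}+v,\qquad s_{xk}=s^T_{xk}+u,\qquad s_{ik}=s^T_{ik}-u-v .
\end{split}\end{equation}
The other invariants of $a$ vanish and the other invariants of $T$ are
unchanged.

These are the shifts of the star-triangle relation for conformal integrals, and
the loci are those on which string and field theory amplitudes are known to
split~\cite{Split}. Here the splitting has been derived, without an integral
representation.

\subsection{Four points}
Both formulas apply to $E[iakq;x|xiakq]$ when $s_{aq}=s_{xk}=0$. This locus has
three parameters $t$, $p$ and $v$:
\begin{equation}\label{five}
s_{qx}=t,\quad s_{xi}=p+v,\quad s_{ia}=t+p,\quad s_{ak}=v,\quad s_{kq}=p .
\end{equation}
These five invariants are the only possible poles, and none of them vanishes
identically. Put $u=t+p$. In eq.~(\ref{splitB}) take $\sigma=(ikq)$ and
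$f=\PT(xikq)$. Then $s^T_{xi}=p$, $E[\sigma;x|f]=-u\,e(t,p)$ and
$m^0[\sigma^x|f]=-1/p$. In eq.~(\ref{splitA}) replace $(i,k,j)$ by $(q,i,a)$ and
take $f=\PT(iakq)$. Then $m^0=1/p+1/v$ and $s_{xa}=-u-v$. Equating the two
results and multiplying by $-pv/(u+v)$ gives
\begin{equation}\label{func}
p\,e(t,p)+v\,e(t+p,v)=(p+v)\,e(t,p+v).
\end{equation}
The derivative with respect to $v$ at $v=0$ is
$e(t+p,0)=\partial_p[p\,e(t,p)]$. For $w\ge2$ write $e(t,0)=\kappa\,t^{w-2}$.
Integration gives
\begin{equation}
e(t,p)=\kappa\,\frac{(t+p)^{w-1}-t^{w-1}}{(w-1)\,p}.
\end{equation}
Eq.~(\ref{e}) requires $e(t,0)=e(0,-t)$, or $\kappa=(-1)^w\kappa/(w-1)$. So
$e=0$ unless $w=2$, in which case $e$ is a constant.

If $E$ comes from $C$, this constant vanishes by the choice of $\alpha^2$. If it
comes from $D$, note that
\begin{equation}
D[ikj;x|\tau]=\frac{\sin(\pi\alpha s_{xi})}{\pi\alpha}\,m[ixkj|\tau]
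-\frac{\sin(\pi\alpha s_{xj})}{\pi\alpha}\,m[ikxj|\tau]=-D[ixj;k|\tau].
\end{equation}
For $\tau=(ixkj)$ and constant $e$, the weight two part of this reads
$s_{xj}e=-s_{ki}e=-s_{xj}e$. Thus $e=0$ in all cases.

\subsection{Any number of points}
Let $n\ge5$ and let $N$ be a set of $\nu\ge3$ legs other than $x$. Let $L_N$ be
the kinematic subspace on which $s_{xb}=0$ for all $b\notin N$. The claim is
that
\begin{equation}\label{claim}
E\big[\sigma;x\big|g\,[x]_{cd}\big]=0\quad\text{on }L_N
\end{equation}
for all $\sigma$, all $c,d\in N$, and all $g$ in the span of the Parke-Taylor
factors of the legs other than $x$.

The restriction is well defined. The space $L_N$ contains generic kinematics of
the other legs with all $s_{xb}=0$. So the only channels which vanish
identically on it are the $\{x,b\}$ with $b\notin N$, and $g[x]_{cd}$ is not
singular in these.

The proof is by induction on $\nu$, for all $n$ at once. For $\nu=3$ the claim
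is eq.~(\ref{splitA}) with $e=0$, after exchanging $c$ and $d$ if necessary.

For $\nu>3$ choose two legs $i,k\in N$ different from $c$ and $d$. Let $T$
consist of all $n$ legs, take $s^T$ generic in $L_N$, and add a leg $a$ with
\begin{equation}
u=-s^T_{xk},\qquad v=-s^T_{xi}.
\end{equation}
By eq.~(\ref{star}) the new kinematics has $s_{xi}=s_{xk}=0$. It therefore lies
in $L_{N'}$, where $N'$ is obtained from $N$ by removing $i$ and $k$ and adding
$a$. This set has $\nu-1$ elements and still contains $c$ and $d$. With $e=0$,
eq.~(\ref{splitB}) reads
\begin{equation}\label{step}
E\big[\sigma^a;x\big|\,g[a]_{ik}\,[x]_{cd}\big]
=\frac{u+v}{uv}\,E\big[\sigma;x\big|g[x]_{cd}\big].
\end{equation}

It must be checked that the left hand side is regular for this choice of $u$ and
$v$. Setting all $s^T_{xb}$ to zero shows that a channel which vanishes
identically is of the form $\{x,a\}$, $\{x,b\}$, $\{a,b\}$ or $\{x,a,b\}$. The
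pairs $\{c,d\}$ and $\{i,k\}$ are disjoint. So among these channels
$g[a]_{ik}[x]_{cd}$ has a maximal singularity only in $\{x,c\}$, $\{x,d\}$,
$\{a,i\}$ and $\{a,k\}$. Their invariants $s^T_{xc}$, $s^T_{xd}$, $u$ and $v$
are not zero, as required.

The left hand side of eq.~(\ref{step}) now vanishes by the induction hypothesis.
Since $u+v\ne0$, eq.~(\ref{claim}) follows.

For $\nu=n-1$ the space $L_N$ is all of kinematic space, and every Parke-Taylor
factor has the form $g[x]_{cd}$. Hence $E=0$, and so $C=D=0$. The columns of
$m_n$ lie in $W_n(\alpha)$, and they span it because the dimensions agree. This
completes the derivation.

\section{Mapping operators via a general kernel}
The consequences for gravity can now be presented.

\subsection{Locality of the mapping}
Consider the block of $m_n$ described in (a). A channel which is consecutive in
one of its rows and one of its columns is represented by a subset $I$ of
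$\{1,\ldots,n-2\}$. By eq.~(\ref{fact}) and (iii), the matrix $\Res_Im_n$ has
rank $r_I=(|I|-2)!\,(n-|I|-2)!$. So every minor has a pole of order at most
$r_I$ at $s_I=0$. Thus the determinant and the cofactors of the block become
power series when multiplied by $\Pi=\prod_Is_I^{r_I}$. The degree of $\Pi$ is
\begin{equation}
\sum_{l=2}^{n-2}\binom{n-2}{l}(l-2)!\,(n-l-2)!
=(n-2)!\sum_{l=2}^{n-2}\frac1{l(l-1)}=(n-3)\,(n-3)! .
\end{equation}
The weight zero part of the determinant is not zero, and it has exactly the
opposite degree. Hence $\Pi\det$ is a power series with a non-zero constant
term, and \emph{the inverse of the block is a power series}.

It follows that eq.~(\ref{KLT}) can be singular only in channels. Given a
channel, choose the labels so that $I\subset\{1,\ldots,n-2\}$, and put
$\rho=\Res_Im$. By factorization and admissibility at lower points,
$\Res_IA^L=\ell\rho$ and $\Res_IA^R=\rho\,\ell'$ for some vectors $\ell$ and
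$\ell'$ which are regular at generic points of $s_I=0$. So $A^L=\ell m+B^L$ and
$A^R=m\ell'+B^R$, where $B^L$ and $B^R$ are regular there, and
\begin{equation}
M=\ell\,m\,\ell'+\ell B^R+B^L\ell'+B^Lm^{-1}B^R .
\end{equation}
Only the first term has a pole. It is simple, with residue $\ell\rho\,\ell'$.
Since $\rho$ is the tensor product of two lower point matrices, this residue is
the product of two lower point amplitudes (\ref{KLT}), summed over left and
right states. \emph{The $M_n$ thus have only physical simple poles and factorize
on them}, as was observed in examples in~\cite{Chi}.

The same argument applies if $A^L$ is replaced by the rows of a kernel with the
same row space as $m$, or $A^R$ by the columns of a kernel with the same column
space. The extra ordering is a spectator, and the residue vanishes unless $I$ is
consecutive in it. With one such replacement the product is a local color
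ordered theory. With two it is a kernel.

\subsection{Equivalence of all kernels}
Write $Z_R$ and $Z_L$ for the disk integrals with slopes $\alpha_R$ and
$\alpha_L$. By the previous section $m$ and $Z_R$ have the same column space.
One may therefore define
\begin{equation}\label{hat}
\hat A^L=A^L\,m^{-1}Z_R,\qquad \hat A^R=m^0Z_R^{-1}A^R .
\end{equation}
These are the amplitudes of local theories, and they lie in $W_n(0)$. They have
the same states and 3-point amplitudes as before. They are also gauge invariant,
because eq.~(\ref{hat}) is linear with scalar coefficients. The inverse
transformations $A^L=\hat A^LZ_R^{-1}m$ and $A^R=Z_R(m^0)^{-1}\hat A^R$ are
local for the same reason. Using the same block in every factor gives
\begin{equation}\label{main}
A^L\,m^{-1}A^R=\hat A^L\,(m^0)^{-1}\hat A^R .
\end{equation}

This is the main result. \emph{For every kernel, eq.~(\ref{hat}) is a one-to-one
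correspondence between its admissible gauge theories and the local gauge
theories which obey the BCJ-relations, and it leaves all gravity amplitudes
unchanged. A gravitational effective action can be mapped into gauge theory by
some kernel if and only if it can be mapped by every kernel.}

Transformations of this type were considered at low multiplicity
in~\cite{Chi,Seeds}. For the string itself they underlie the known field theory
form of closed string amplitudes~\cite{SV}. One also obtains
\begin{equation}
m=Z_R\,(m^0)^{-1}H,\qquad H=m^0Z_R^{-1}m ,
\end{equation}
where the kernel $Z_R$ obeys the BCJ-relations in its second ordering and the
kernel $H$ in its first. This is the hybrid decomposition conjectured
in~\cite{CEH2}.

\subsection{The general 4-point kernel}
Removing $Z_L$ in the same way gives
\begin{equation}\label{dec}
m=Z_R\,(m^0)^{-1}J\,(m^0)^{-1}Z_L^T,\qquad J=H\,(Z_L^T)^{-1}m^0 ,
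\end{equation}
where $J$ is a kernel with both slopes zero. Conversely, any such $J$ and any
two slopes define a kernel by this formula. At four points $J_4=U\,m_4^0$. By
(i) and (ii), $U$ is a power series symmetric in $s_{12},s_{13},s_{14}$, and it
equals one when any of them vanishes. It will be written as a function of two of
these invariants.

Let $k$ follow $i$ directly in $\sigma$, and apply eq.~(\ref{res}) to
$A=J[\ldots iayk\ldots|\,\cdot\,]$. Only $\{i,a,y\}$ and $\{y,k\}$ contribute,
so that
\begin{equation}
J\big[\ldots iak\ldots\big|f[a]_{ik}\big]=\frac{u+v}{uv}\,U(u,v)\,J[\sigma|f].
\end{equation}
On the locus (\ref{five}) this can be used to remove either $a$ or $x$ from
$J[xiakq|xiakq]$. The rational prefactor is $(t+p+v)/(tpv)$ in both cases, and
one is left with
\begin{equation}
U(t,p)\,U(t+p,v)=U(t,p+v)\,U(p,v).
\end{equation}
This equation and its solution appear in~\cite{WZ,Sung1}. Take the logarithm,
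differentiate at $v=0$ and integrate in $p$. This gives
$\log U(t,p)=h(t+p)-h(t)-h(p)$ for a series $h$ with $h(0)=0$. Symmetry under
$t\to-t-p$ removes the even powers of $h$. With eq.~(\ref{Z4}) the result is
\begin{equation}\label{closed}
m_4[1234|1243]=-\frac{V_{\alpha_R}(s_{12},s_{14})\,
V_{\alpha_L}(s_{12},s_{13})}{s_{12}}\,
\exp\sum_{w=3,5,\ldots}\gamma_w\big(s_{12}^w+s_{13}^w+s_{14}^w\big).
\end{equation}
If the odd parts of $\log V$ are absorbed into the $\gamma_w$ and the reflection
formula for $\Gamma$ is used, this is the expression conjectured in~\cite{CEH2}.

No multiplicity puts any condition on the slopes or on the $\gamma_w$. (This
existence statement may overlap with~\cite{Sung2}, and no priority is claimed
for it.) By eq.~(\ref{dec}) it is enough to construct $J$. Kernels with zero
slopes are closed under the product $J\circ J'=J(m^0)^{-1}J'$, which has unit
$m^0$ and adds the $\gamma_w$. They are also closed under the rescaling
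$J\to J_\lambda$, which multiplies the weight $w$ part by $\lambda^w$.

Fix an odd $w\ge3$ and start from $m^0Z_{-1}^{-1}Z_1$, which has
$\gamma_w=-2\zeta(w)/w\ne0$. Suppose that $J-m^0$ has no terms of weight below
$l$, where $1\le l<w$. Choose $\lambda^l=-2$. Then $J\circ J\circ J_\lambda-m^0$
has no terms of weight below $l+1$, while $\gamma_w$ has been multiplied by
$2+\lambda^w\ne0$. After finitely many steps one has a kernel which agrees with
$m^0$ below weight $w$ and has $\gamma_w\ne0$. Multiplying rescaled copies of
these kernels adjusts $\gamma_3,\gamma_5,\ldots$ in turn. Only finitely many
factors affect a given weight, so the infinite product is a kernel.

\subsection{The lowest operators}
As an illustration, take the solution of~\cite{BB1}, which belongs to the string
kernel with slope $\alpha'$. In the notation of that paper $a_1$, $b_1$ and $b_2$
multiply the $R^2$ and $R^3$ operators, $a_1^L$ multiplies ${\rm tr}F^3$, and
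$a_3^L,\ldots,a_6^L$ multiply the four ${\rm tr}F^4$ operators. By
eqs.~(\ref{hat}) and (\ref{closed}), passing to another kernel multiplies
$A_4^L[1234]$ by $1-\frac{\pi^2}6(\alpha_L^2-\alpha'^2)s_{12}s_{14}+O(s^3)$. To
this order only the Yang-Mills term is affected, and the effect is to rescale
the superstring combination of $F^4$ operators, in agreement with~\cite{Chi}.
With $\xi_L=\alpha_L^2/\alpha'^2$ the solution is carried into
\begin{equation}
a_3^L=\frac{4\pi^2}3\xi_L,\quad a_4^L=\frac{2\pi^2}3\xi_L,\quad
a_5^L=-\frac{\pi^2}3\xi_L-2a_1^2,\quad a_6^L=-\frac{\pi^2}6\xi_L+2a_1^2,
\end{equation}
and likewise on the right. The cubic couplings and all gravitational
coefficients stay as they were.

\section{Discussion}
The results separate what belongs to the string in the KLT-relations from what
does not. The trigonometric form of the amplitude relations is forced by
locality and minimal rank. The two slopes and the kernel $J$ are free, but they
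only change the way a given gravitational theory is represented by gauge
theories. Any restriction on gravitational operators which holds for all double
copies with the field theory kernel therefore holds for all kernels.

The proposal to replace the sine by a general series~\cite{BB1,BB2} can now be
decided within this framework. Suppose that $m_4[1234|1243]=-1/\varphi(s_{12})$.
Relabelling gives $m_4[1324|1243]=-1/\varphi(s_{13})$, and eq.~(\ref{mono})
requires
$\sin(\pi\alpha s_{12})/\varphi(s_{12})=\sin(\pi\alpha s_{13})/\varphi(s_{13})$.
Hence $\varphi(s)=\sin(\pi\alpha s)/(\pi\alpha)$, or its limit $s$. No other
series extends to a kernel at all multiplicities.

Some limitations should be stated. The rank condition was assumed at every
multiplicity, and the induction for $n$ legs passes through amplitudes with
$2n-3$ legs. It is not claimed that six points suffice. Nothing has been said
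about convergence of the derivative expansion, about loops, about kernels of
higher rank or without a cubic vertex, or about kernels which exist only in a
particular dimension. The classification of gravitational double copies has been
reduced to that of local theories obeying the BCJ-relations, which is not
carried out here.

Finally, the kernels $J$ form a group, which has been determined here only at
four points. It drops out of eq.~(\ref{main}), but it may be of interest in
itself. Disk integrals are governed by the Drinfeld associator~\cite{Assoc}, and
the appearance of the monodromy relations, with one parameter fixed at weight
two, resembles Furusho's theorem that the pentagon equation implies the hexagon
equations~\cite{Furusho}. Whether the group of kernels $J$ is the graded
Grothendieck-Teichm\"uller group is left for future work.

\end{document}
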